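\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}{\dagger}

\begin{document}

\begin{center}
{\Large\bf Delay Time of Pure Spin Superradiance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Table of Contents}
\begin{enumerate}
\item Introduction
\item Basic Model
\item Evolution Equations
\item Local Fields
\item Emitted Quanta
\item Incoherent Stage
\item Transient Superradiance
\item Nyquist Noise
\item Radiation Intensity
\item Applications
\end{enumerate}

\section{Introduction}

Inverted nuclear spins in a tuned coil, like inverted atoms$^{1}$, can pass spontaneously from an incoherent state to a coherent one. The coil supplies the feedback$^{2}$, and the resulting burst, called pure spin superradiance, has been observed in polarized proton targets$^{3}$. The burst comes after a delay, whose length measures the fluctuation from which it grew. Spins in a solid differ from ideal radiators by their strong dipolar interactions. Do these interactions start the burst, or do they only set the rate at which it grows?

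The theory of Yukalov$^{4-6}$ gives the first answer. There the spin correlators are decoupled and the local dipolar fields are replaced by stochastic fields. The resulting delay time is independent of the number of spins $N$, and the Nyquist noise of the circuit is found to be irrelevant. Saha, Ibrahim, and Bhattacharyya$^{7}$ supported the dipolar mechanism with a master equation for identical pair couplings. They named a complete quantum description, and the effect of the actual geometry of the couplings, as open problems.

A different answer is familiar for radiators without direct interactions. Their amplified noise is the sum of a thermal and a spontaneous part$^{8}$, and linearized theory gives a delay logarithmic in $N$ together with its statistics$^{9}$. Noise triggering of inverted nuclear spins has been studied on this level$^{10}$. Inhomogeneous broadening has been included through a Volterra equation$^{11}$, and independent dephasing through a scaling theory$^{12}$. The rigorous work on such models$^{13,14}$ concerns collective interactions. It holds at fixed times, or with an error $e^{Ct}/N$ in which $C$ is not the true growth rate. To my knowledge, none of these approaches controls a dipolar solid. In such a solid the couplings are not absolutely summable, the spin motion is not solvable, and the approximation has to survive until the signal becomes macroscopic.

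This paper supplies that control, with no decoupling, no phenomenological $T_2$, and no cutoff of the dipolar forces. The results are as follows.

\begin{enumerate}
\item Macroscopic coherence develops in a time of order $\ln N$ if and only if a dispersion function, built from the exact free induction decay, has a zero in the right half-plane.
\item Every factorial moment of the resonator signal is given by an explicit formula. The relative error is at most a power of the number of quanta per spin, uniformly in time.
\item For a simple leading zero with real part $\lambda$, the signal reaches $\delta N$ quanta at the time $(2\lambda)^{-1}\ln(\delta N/K_0)$, up to an error that vanishes for large $N$ and small $\delta$. The constant $K_0$ and the shot-to-shot statistics are found exactly.
\item Nyquist noise and spin noise enter $K_0$ in a ratio that does not depend on the dipolar interactions. At radio frequencies the Nyquist noise normally dominates.
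\end{enumerate}

The model is the standard high-field one, with secular dipolar interactions and a rotating-wave coupling to the circuit. The nonsecular terms and the shape of the pulse after saturation are not treated.

Several ideas are borrowed. Section 4 uses the size of an operator as a measure of its growth$^{15}$. Section 5 rests on an operator form of the exchange fluctuation theorem$^{16}$, used in the spirit of the relative entropy method$^{17}$. The passage from linear to nonlinear instability follows a strategy known in kinetic theory$^{18}$.

\section{Basic Model}

Let $\hbar=1$. Spins $1/2$ occupy the $N$ sites of a spherical sample $\Lambda=\{j\in\mathbb Z^3:|j|\le\ell\}$. Their couplings are $J_{ij}=J(i-j)$, with
\[
J(j)=J_0\,\frac{1-3\cos^2\vartheta_j}{|j|^3},\qquad J(0)=0, \tag{1}
\]
where $\vartheta_j$ is the angle between $j$ and the static field, whose direction is arbitrary. The secular dipolar Hamiltonian is
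\[
H_d=\sum_{i<j}J_{ij}h_{ij},\qquad h_{ij}=I_i^zI_j^z-\tfrac12\left(I_i^xI_j^x+I_i^yI_j^y\right). \tag{2}
\]
The circuit is an oscillator with the number of quanta $k=a^\dg a$. In the frame rotating at the NMR frequency,
\[
H=H_d+\Delta k+\kappa\,(a^\dg B+aB^\dg),\qquad B=\frac{S^-}{\sqrt N},\qquad \mathbf S=\sum_i\mathbf I_i . \tag{3}
\]
This Hamiltonian conserves $Q=S^z+k$. At fixed density and filling factor, $\kappa>0$ is independent of $N$. In the notation of Yukalov$^{4}$, $\kappa^2=g\gamma\Gamma_2$.

The resistance, at temperature $T>0$, produces the ringing width $\gamma>0$ and the Nyquist noise. Observables evolve under the generator
\[
\mathcal LX=i[H,X]+2\gamma(n_T+1)\mathcal D_aX+2\gamma n_T\mathcal D_{a^\dg}X, \tag{4}
\]
where $\mathcal D_aX=a^\dg Xa-\frac12\{a^\dg a,X\}$, $n_T=(e^{\beta_T}-1)^{-1}$, and $\beta_T=\omega/k_BT$ for the circuit frequency $\omega$. The initial state is the incoherent product $\rho_S\otimes\rho_T$, with
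\[
\rho_S=\frac{e^{\beta S^z}}{\tr e^{\beta S^z}},\qquad \rho_T=(1-e^{-\beta_T})e^{-\beta_Tk},\qquad s=\tanh\frac\beta2\in(0,1). \tag{5}
\]
Here $s$ is the inverted polarization. Averages at time $t$ are written $\la\ldots\ra_t$, and averages over $\rho_S$ are written $\la\ldots\ra_S$.

Throughout, $N$ is large. The letters $C$ and $c$ denote large and small positive constants that may change from line to line. They depend on the fixed parameters, and $C$ also on the order of a moment, but never on the size of the sample or on time.

Two properties of the couplings are needed. By cubic symmetry, the sum of $J(j)$ over any sphere about the origin vanishes. Hence
\[
\Big|\sum_{|j|<L}J(j)e^{i\xi\cdot j}\Big|\le C \tag{6}
\]
for all $L$ and all $\xi\in[-\pi,\pi]^3$. Indeed, for $|j|\le1/|\xi|$ one may replace the exponential by $e^{i\xi\cdot j}-1$. For larger $|j|$ one sums by parts along the largest component of $\xi$ and uses $|\nabla J|\le C|j|^{-4}$. Thus the matrix $J_{ij}$ has a bounded operator norm.

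The second property is that the mean local field is small:
\[
\frac1N\sum_iu_i^2\le C\ell^{-1/2},\qquad u_i\equiv\sum_{j\in\Lambda}J_{ij}. \tag{7}
\]
To see this, let $d=\ell-|i|\ge2$. The ball of radius $d$ about $i$ contributes nothing to $u_i$. The rest of the sum differs from the corresponding integral by $O(1/d)$, because of the gradient bound and because the unit cells cut by the two spheres contribute $O(1/d)$. The integral is zero, since a uniformly magnetized ball produces no field inside a spherical cavity. The sites with $d<2$ obey $|u_i|\le C\ln\ell$. Summing over $i$ gives eq.~(7).

\section{Evolution Equations}

Let $B_v=e^{iH_dv}Be^{-iH_dv}$. The normalized free induction decay $G_N(v)$ is defined by
\[
\la[B^\dg,B_v]\ra_S=sG_N(v),\qquad \la B^\dg B_v\ra_S=s\,n_SG_N(v),\qquad n_S\equiv\frac{1+s}{2s}. \tag{8}
\]
The two definitions agree because $B_v\rho_S=e^{\beta}\rho_SB_v$. Section 4 shows that $G_N$ converges locally uniformly to a function $G$, which satisfies $|G|\le1$ and $G(-v)=G(v)^*$.

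Define the response function $r(t)$ by
\[
\dot r(t)=-(\gamma+i\Delta)r(t)+\kappa^2s\int_0^tG(v)r(t-v)\,dv,\qquad r(0)=1. \tag{9}
\]
Its Laplace transform is $1/D(z)$, where
\[
D(z)=z+\gamma+i\Delta-\kappa^2s\,\hat G(z),\qquad \hat G(z)=\int_0^\infty e^{-zv}G(v)\,dv \tag{10}
\]
is the {\it dispersion function}. Introduce also
\[
K(t)=n_T+(n_T+n_S)\Big[\,|r(t)|^2+2\gamma\int_0^t|r(v)|^2dv-1\Big]. \tag{11}
\]
By eq.~(9), the square bracket equals $\kappa^2s\int_0^t\!\int_0^t r(t-v')^*r(t-v)G(v-v')\,dv\,dv'$, as is checked by differentiation. It is nonnegative because $G$ is positive definite.

Since $|\hat G(z)|\le1/{\rm Re}\,z$, each half-plane ${\rm Re}\,z\ge\epsilon>0$ contains finitely many zeros of $D$. Suppose that some zero has ${\rm Re}\,z>0$. Let $\lambda$ be the largest real part of a zero, and let $\nu+1$ be the highest multiplicity on the line ${\rm Re}\,z=\lambda$. On vertical lines $1/D=(z+\gamma+i\Delta)^{-1}+O(|z|^{-2})$, so the inversion contour can be shifted. It follows that $r(t)t^{-\nu}e^{-\lambda t}$ approaches a nonzero trigonometric polynomial, whence
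\[
|r(t)|\le CE(t),\qquad cE(t)^2\le K(t)\le CE(t)^2,\qquad E(t)\equiv(1+t)^\nu e^{\lambda t}. \tag{12}
\]
If there is no such zero, the first inequality holds with $\nu=0$ and any $\lambda>0$.

The main result is that these linear quantities govern the full many-body evolution.

\medskip
{\bf Theorem.} {\it If $D$ has a zero with ${\rm Re}\,z>0$, there is $\theta>0$ such that, for every integer $p\ge1$ and all $t\ge0$,
\[
\left|\frac{\la(a^\dg)^pa^p\ra_t}{p!\,K(t)^p}-1\right|\le C_p\left(\frac{K(t)}N\right)^\theta,\qquad \la B^\dg B\ra_t\le CK(t). \tag{13}
\]
If $D$ has no such zero, then for every $\epsilon>0$ and all $t\ge0$,
\[
\la a^\dg a\ra_t+\la B^\dg B\ra_t\le C_\epsilon e^{\epsilon t}. \tag{14}
\]
The constants do not depend on $N$.}
\medskip

The proof occupies Sections 4 to 7.

\section{Local Fields}

A spin operator $Y$ has {\it charge} $n$ if $[S^z,Y]=nY$. For $x\ge2$ define the norm
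\[
\|Y\|_x=\big(\tr|Y\rho_S^{1/x}|^x\big)^{1/x}. \tag{15}
\]
It is invariant under any unitary evolution that conserves $S^z$. For an operator of definite charge, $Y^\dg Y$ commutes with $\rho_S$, so $\|Y\|_x^x=\la|Y|^x\ra_S$. Moving a power of $\rho_S$ through such an operator produces only a numerical factor. Therefore, for operators of definite bounded charges, $\|Y^\dg\|_x\le C\|Y\|_x$, and H\"older's inequality gives $\|Y_1\cdots Y_n\|_x\le C\prod_i\|Y_i\|_{nx}$.

For Hermitian $Y$ one has $\|Y\|_x^x\le\la|Y|^x\ra_S$. This is the Araki--Lieb--Thirring inequality$^{19}$, $\tr(A_1A_2A_1)^n\le\tr(A_1^nA_2^nA_1^n)$ for positive matrices and real $n\ge1$. Hermitian operators on disjoint groups of sites are independent random variables in the state $\rho_S$. After splitting operators into Hermitian parts, one can thus use the inequalities of Hoeffding, Bernstein, and Hanson and Wright$^{20}$. For independent centered real variables $|\xi_n|\le b_n\le b$ and a real matrix $M$ with zero diagonal, they read
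\[
\begin{aligned}
\Big\|\sum\xi_n\Big\|_x&\le C\sqrt x\,\Big(\sum b_n^2\Big)^{1/2},\\
\Big\|\sum\xi_n\Big\|_x&\le C\sqrt x\,\Big\|\sum\xi_n\Big\|_2+Cxb,\\
\Big\|\sum M_{nn'}\xi_n\xi_{n'}\Big\|_x&\le Cb^2\left(\sqrt x\,\|M\|_{HS}+x\|M\|\right).
\end{aligned}\tag{16}
\]

Now tile the lattice by cubes of side $R\le N^c$. The cubes lying entirely in $\Lambda$ are called {\it blocks}, and their union is $\Lambda'$. Close each block $b$ into a torus, and give it the couplings $J^R$ obtained from eq.~(1) by keeping periodic distances less than $R/2$. By eq.~(6), the matrix $J^R$ has a bounded norm, and its row sums vanish. Let $H^R$ be the sum of the block Hamiltonians, and put
\[
B_v^R=\frac1{\sqrt N}\sum_b\sigma_b(v),\qquad \sigma_b(v)=e^{iH^Rv}\sum_{i\in b}I_i^-\,e^{-iH^Rv}. \tag{17}
\]
Hoeffding's inequality at $v=0$ and the invariance of the norm give, for all $v$,
\[
\|B_v\|_x+\|B_v^R\|_x\le C\sqrt x . \tag{18}
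\]
The aim of this section is the estimate, for $v\ge0$,
\[
\big\|[H_d-H^R,B_v^R]\big\|_x+\|B_v-B_v^R\|_x\le Ce^{Cv}\Big(R^{-1/20}\sqrt x+R^C\frac x{\sqrt N}\Big). \tag{19}
\]
It suffices to bound the commutator. The second term then follows from Duhamel's formula and from $\|B-B_0^R\|_x\le C\sqrt{xR/\ell}$. Note also that $|\Lambda\setminus\Lambda'|\le CNR/\ell$, so eqs.~(6) and (7) imply
\[
\frac1N\sum_j(u_j')^2\le CR\ell^{-1/2},\qquad u_j'\equiv\sum_{i\in\Lambda'}J_{ij}. \tag{20}
\]

\medskip
(i) {\it Growth of operators}
\medskip

Regard spin operators as vectors with the scalar product $(X,Y)=\la X^\dg Y\ra_S$. This space is a tensor product of four-dimensional site spaces. Call a site empty if it carries the identity. Let $n_i$ project on the orthogonal complement of the identity at site $i$, and let $\mathcal N=\sum n_i$. A vector $\psi$ is an orthogonal sum of components $\psi_A$, where $A$ is the set of occupied sites.

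The linear maps of one site space are spanned by the identity, maps $f^\dg$ that occupy an empty site, their adjoints $f$, and maps $e$ acting within the occupied subspace. The map $[h_{ij},\cdot\,]$ annihilates the identity. It is self-adjoint, because $h_{ij}$ commutes with $\rho_S$. Its expansion therefore contains no constant, no term $f^\dg$ or $f^\dg f^\dg$, and none of their adjoints. For a real symmetric matrix $M$ with zero diagonal, the commutator with $\sum_{i<j}M_{ij}h_{ij}$ is thus a sum of a fixed number of terms of the types
\[
\sum_{ij}M_{ij}e_i,\quad \sum_{ij}M_{ij}e_je'_i,\quad \sum_{ij}M_{ij}f_j^\dg f'_i,\quad \sum_{ij}M_{ij}f_j^\dg e_i,\quad \sum_{ij}M_{ij}e_if_j . \tag{21}
\]
The matrix elements of the last four have the form $\sum M_{ij}(F_j\phi,F_i'\psi)$, where $F$ and $F'$ annihilate an empty site. They are bounded by $C\|M\|\,\|\mathcal N^{1/2}\phi\|\,\|\mathcal N^{1/2}\psi\|$. Each of these four terms $\mathcal T$ changes $\mathcal N$ by at most one, so
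\[
\|\mathcal T\psi\|\le C\|M\|\,\|\mathcal N\psi\|. \tag{22}
\]

Take $\psi=B_v^R$, which evolves with $M=J^R$. Then the first type in eq.~(21) is absent. Only the last two types change $\mathcal N$, and eq.~(22) gives $\frac d{dv}(\psi,\mathcal N^4\psi)\le C(\psi,\mathcal N^4\psi)$.

The spatial spread within a block is measured by
\[
W=\sum_{i,l}w_{il}n_in_l,\qquad w_{il}=1+|i-l|,
\]
with the periodic distance. Fix $l$ and write $w_i=w_{il}$. The matrix $w_j^{1/2}J_{ij}^Rw_i^{-1/2}$ differs from $J^R_{ij}$ by at most $C|i-j|^{-2}w_i^{-3/4}w_j^{-1/4}$. This difference has a bounded norm by the Schur test with the test function $w^{-3/2}$, since
\[
\sum_{j\ne i}|i-j|^{-2}w_j^{-\mu}\le Cw_i^{1-\mu}\qquad(\mu=7/4,\ 9/4).
\]
Hence, for any families of vectors,
\[
\Big|\sum_{ij}J_{ij}^Rw_j(\phi_j,\phi_i')\Big|\le C\Big(\sum_jw_j\|\phi_j\|^2\Big)^{1/2}\Big(\sum_iw_i\|\phi_i'\|^2\Big)^{1/2}. \tag{23}
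\]
The second type in eq.~(21) commutes with $W$, and the fifth is adjoint to the fourth. For the other two,
\[
\begin{aligned}
(\psi,[W,f_j^\dg f_i']\psi)&=2\sum_l(w_{jl}-w_{il})(f_jn_l\psi,f_i'n_l\psi),\\
(\psi,[W,f_j^\dg e_i]\psi)&=(f_j\psi,e_i\psi)+2\sum_lw_{jl}(f_jn_l\psi,e_in_l\psi).
\end{aligned}
\]
Multiply by $J_{ij}^R$, apply eq.~(23) for each $l$, and sum over $l$. This gives $\frac d{dv}(\psi,W\psi)\le C(\psi,W\psi)$. At $v=0$ only single sites are occupied, so
\[
(\psi,W\psi)+(\psi,\mathcal N^4\psi)\le Ce^{Cv}. \tag{24}
\]

\medskip
(ii) {\it Mean-square error}
\medskip

Apply eq.~(21) to the same $\psi$ with $M=V\equiv J-J^R$, whose norm is bounded and whose row sums are $u_i$. The weights $\pi(A)=\|\psi_A\|^2$ have a total not exceeding one. They are the same in all blocks and invariant under the periodic translations of a block. By eqs.~(7) and (24), the first type contributes a squared norm of at most
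\[
C\sum_A\pi(A)|A|\sum_{i\in A}u_i^2\le Ce^{Cv}\ell^{-1/2}.
\]
For the other types one may assume $R$ large, since for bounded $R$ eqs.~(22) and (24) suffice. Call a set with $|A|\ge2$ {\it regular} if $W(A)\le R^{1/5}$ and its distance from the exterior of its block exceeds $R^{1/2}$. A regular set has at most $R^{1/10}$ sites and a diameter of at most $R^{1/5}$.

By eq.~(24) and translation invariance, the irregular sets with $|A|\ge2$ have a total weight of at most $Ce^{Cv}R^{-1/5}$. By eq.~(22), the Schwarz inequality, and the bound on $\mathcal N^4$, they contribute a squared norm of at most $Ce^{Cv}R^{-1/10}$.

If $i$ belongs to a regular set, then $V_{ij}=0$ for $|i-j|\le R^{1/2}$, and $\sum_jV_{ij}^2\le CR^{-3/2}$. The second and fifth types therefore give zero. The third and fourth produce the sets $(A\setminus i)\cup j$ and $A\cup j$. A given output set arises from at most $CR^{1/10}R^{3/5}$ triples $(A,i,j)$, because $j$ is one of its sites and $i$ lies within $R^{1/5}$ of the others. By the Schwarz inequality, the squared norm is at most
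\[
CR^{7/10}\sum_{A\ {\rm regular}}\pi(A)\sum_{i\in A}\sum_jV_{ij}^2\le CR^{-7/10}.
\]

The part of $\psi$ with $|A|=1$ is fixed by its charge and by translation invariance. It equals $G^R(v)B_0^R$, where $G^R$ is the normalized free induction decay of one block. On this part the third type gives a squared norm of at most $CN^{-1}\sum_j(u_j')^2$. The fourth gives at most $CN^{-1}\sum_{i\in\Lambda'}\sum_jV_{ij}^2\le C/R$, and the second and fifth give zero. Altogether,
\[
\big\|[H_d-H^R,B_v^R]\big\|_2\le Ce^{Cv}R^{-1/20}. \tag{25}
\]

\medskip
(iii) {\it Higher moments}
\medskip

Let $Y=[H_d-H^R,\sum_b\sigma_b]$. Group the cubes into larger cubes of side $R^{20}$, and call their intersections with $\Lambda$ {\it cells}. Pairs of sites in one cell contribute to $Y$ a sum of single-cell operators, each of operator norm at most $CR^C$.

The other pairs contribute fixed multiples of $\sum J_{ij}Z_i^\mu I_j^\mu$, with $\mu=x,y,z$. Here $i\in\Lambda'$, the site $j$ lies in another cell, and $Z_i^\mu=[I_i^\mu,\sigma_b]$ for the block $b\ni i$. The operator norm of $Z_i^\mu$ is at most $R^3$, and its mean is independent of $i$.

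Write each $Z$ and $I$ as its mean plus a centered operator. The terms linear in centered operators carry the coefficients $u_i$ or $u_j'$, minus sums of $J$ within one cell. Include the latter sums in the single-cell operators. Since $\la Y\ra_S=0$, one obtains
\[
Y=Y_{\rm cell}+Y_{\rm lin}+Y_{\rm quad},
\]
where all three parts are centered. Hoeffding's inequality, with eqs.~(7) and (20), gives $\|Y_{\rm lin}\|_x\le CR^C\ell^{-1/4}\sqrt{xN}$.

Split $Y_{\rm quad}$ into $R^6$ classes according to the positions of $i$ and $j$ in their cubes of side $R$, and split $Z$ into Hermitian parts. Color these cubes at random in two colors. Each class is four times the average of the subsum in which $Z$ is taken from the first color and $I$ from the second. In such a subsum all operators commute and are independent. Its matrix is a submatrix of $J$ with the cell-diagonal part removed. This matrix has a bounded norm, and its squared Hilbert--Schmidt norm is at most $CNR^{-20}$. The third inequality (16) yields
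\[
\|Y_{\rm quad}\|_x\le CR^9\big(R^{-10}\sqrt{xN}+x\big).
\]
Both bounds also hold for the adjoints. Together with eq.~(25) and $R\le N^c$, they show that the Hermitian parts of $Y_{\rm cell}$ have standard deviations of at most $Ce^{Cv}R^{-1/20}\sqrt N$. Bernstein's inequality for the sum over cells now proves eq.~(19).

Taking $x=2$ in eq.~(19) gives $|G_N-G^R|\le Ce^{C|v|}R^{-1/20}$. Hence $G_N$ is a Cauchy sequence, and its limit satisfies
\[
|G(v)-G^R(v)|\le Ce^{C|v|}R^{-1/20}. \tag{26}
\]

\section{Emitted Quanta}

The estimates of Section 4 refer to the initial state. They can be carried over to any later time by counting quanta.

The state $\rho_S$ is a mixture of states with definite values $S_0$ of $S^z$. Let $q=S_0-Q$. This integer is conserved by $H$. It rises by one when the circuit loses a quantum and falls by one when the circuit gains a quantum. Initially $q=-k$, and always $-N-k\le q\le N$. Let $\rho_t(q)$ be the part of the density matrix with a given $q$, and let $P_t(q,k)=\tr\la k|\rho_t(q)|k\ra$.

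The operator $e^{-\beta_TQ}$ is stationary. At fixed $N$ the state stays below a multiple of it, so all averages used below converge and can be differentiated. Put $\chi=\beta+\beta_T$. Weighting the initial state by $e^{-\chi S_0}$ turns it into a multiple of this stationary operator. Since $e^{-\chi q}=e^{-\chi S_0}e^{\chi Q}$, and since the evolving states commute with $Q$, it follows that
\[
\sum_qe^{-\chi q}\rho_t(q)=(1-e^{-\beta_T})\,\rho_S\otimes e^{\beta k} \tag{27}
\]
at all times. Every term on the left is positive. With $m\equiv2+|q|+k$, this gives
\[
\la k|\rho_t(q)|k\ra\le e^{\chi q+\beta k}\rho_S\le e^{\chi m}\rho_S. \tag{28}
\]
Let $Y$ be a spin operator of definite charge. H\"older's inequality with the exponent $m$, followed by eq.~(28), yields
\[
\tr\big(\la k|\rho_t(q)|k\ra\,Y^\dg Y\big)\le e^\chi P_t^{1-1/m}\|Y\|_{2m}^2\le C\big(P_t+e^{-\chi m}\big)\|Y\|_{2m}^2 . \tag{29}
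\]
The last step follows by treating separately $P_t\ge e^{-\chi m}$ and $P_t<e^{-\chi m}$.

Say that an operator $Y_0+aY_1+a^\dg Y_2$ has {\it size} $\varphi$ if the spin operators $Y_n$ have definite charges between $-2$ and $2$, and
\[
\|Y_0\|_x+\sqrt x\,\big(\|Y_1\|_x+\|Y_2\|_x\big)\le\varphi(x)\qquad(x\ge2).
\]
Only positive combinations of $\sqrt x$ and $x$ will occur as $\varphi$. Let $X$ be a product of operators of sizes $\varphi_1,\ldots,\varphi_n$. Expanding the product and applying eq.~(29) to each term gives
\[
\la X^\dg X\ra_t\le C\sum_{q,k}\varphi_1(m)^2\cdots\varphi_n(m)^2\big(P_t+e^{-\chi m}\big). \tag{30}
\]
The same proof applies to any positive family $\tilde\rho_t(q)\le\rho_t(q)$, with its own probabilities. The problem is thus reduced to the moments
\[
M_p(t)=\sum_{q,k}m^p\big(P_t+e^{-\chi m}\big).
\]

It remains to show that $k$ cannot be much larger than $q$. Put $\eta=\beta_T/2$ and
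\[
\Phi=\exp\{\alpha k-(\eta-\alpha)q\},\qquad 0<\alpha\le\eta/2 .
\]
The loss of a quantum multiplies $\Phi$ by $e^{-\eta}$, and the gain of a quantum multiplies it by $e^\eta$. The dissipative part of $d\la\Phi\ra/dt$ is therefore
\[
2\gamma n_T(e^\eta-1)\big\la\Phi\,[1-(e^\eta-1)k]\big\ra .
\]
Because $[a^\dg,\Phi]=-2\sinh(\alpha/2)\,\Phi^{1/2}a^\dg\Phi^{1/2}$, the Hamiltonian part is at most
\[
C\alpha\la\Phi k\ra^{1/2}\la\Phi B^\dg B\ra^{1/2}\le C\alpha\big(\la\Phi m\ra+1\big),
\]
by eqs.~(18) and (29) and the inequality $\Phi\le e^{\eta m}$.

For $q\ge0$, the identity $(\eta-\alpha)q=\alpha k-\ln\Phi$ gives $\Phi q\le\Phi k+C$. For $-k\le q<0$ one has $|q|\le k$. For $q<-k$, eq.~(28) gives $\Phi P_t\le e^{-\eta|q|}$. Thus $\la\Phi|q|\ra\le\la\Phi k\ra+C$. The same cases show that the part of $\la\Phi\ra$ with $k\le k_0$ is bounded for any fixed $k_0$. For a small enough $\alpha$ it follows that
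\[
\frac d{dt}\la\Phi\ra\le C\la\Phi\ra-c\la\Phi k\ra+C\le C-\la\Phi\ra .
\]
Initially $\la\Phi\ra=\la e^{\eta k}\ra$ is finite. Setting $\zeta=\max(\ln\Phi,0)$ and $q_+=\max(q,0)$, one concludes that
\[
m\le C(1+q_++\zeta),\qquad \la e^\zeta\ra_t\le C \tag{31}
\]
for all $t$ and $N$.

\section{Incoherent Stage}

In this section only the inequality $|r|\le CE$ is assumed, so both cases of the theorem are covered. Note that
\[
E(u-v)\le e^{-\lambda v}E(u),\qquad E(u)E(v)\le\big(1+\min(u,v)\big)^\nu E(u+v). \tag{32}
\]

The generator acts as
\[
\mathcal La=-(\gamma+i\Delta)a-i\kappa B,\qquad \mathcal LY=i[H_d,Y]+i\kappa a^\dg[B,Y]+i\kappa a[B^\dg,Y]
\]
for any spin operator $Y$. If the commutators with $B$ and $B^\dg$ were numbers, the evolution of $a$ would be given by
\[
O(u)=r(u)a-i\kappa\int_0^ur(u-v)B_v\,dv .
\]
For block operators these commutators are close to numbers. Consider therefore
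\[
O^R(u)=r(u)a-i\kappa\int_0^{u'}r(u-v)B_v^R\,dv,\qquad u'=\min(u,L), \tag{33}
\]
where $L=c\ln R$ is chosen so that the factors $e^{Cv}$ in eqs.~(19) and (26) do not exceed $R^{1/40}$ for $v\le L$. Equation (9) and an integration by parts give the exact identity
\[
\begin{aligned}
(\mathcal L-\partial_u)O^R={}&-i\kappa r(u)(B-B_0^R)-i\kappa\,\mathbf 1_{u>L}\,r(u-L)B_L^R\\
&-\kappa^2s\,a\int_{u'}^ur(u-v)G(v)\,dv
+\kappa\int_0^{u'}r(u-v)[H_d-H^R,B_v^R]\,dv\\
&+\kappa^2\int_0^{u'}r(u-v)\Big\{a^\dg[B,B_v^R]+a\big([B^\dg,B_v^R]-sG(v)\big)\Big\}dv .
\end{aligned}\tag{34}
\]
The commutators in the last line are sums of independent block operators, each of operator norm at most $CR^6/N$. Their means are $0$ and $sG^R(v)|\Lambda'|/N$. By Hoeffding's inequality, their centered parts have norms of at most $CR^C\sqrt{x/N}$.

Equations (18), (19), (26), and (32) now show that $O^R(u)$ has size $CE(u)\sqrt x$. They also show that both $(\mathcal L-\partial_u)O^R$ and $O^R-O$ have size
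\[
CE(u)\big(R^{-\theta_1}\sqrt x+R^Cx/\sqrt N\big)
\]
for some $\theta_1>0$. Given a number $y\in[1,N]$, choose $R=\lceil(N/y)^c\rceil$ with $c$ so small that $R^C\le C(N/y)^{1/4}$. For a suitable $\theta\in(0,1/4]$ the last size is then at most
\[
CE(u)\,(y/N)^\theta\big(\sqrt x+x/\sqrt y\big). \tag{35}
\]

The best block size decreases as the signal grows. Fix a final time $t$ and a function $y(\tau)\in[1,N]$ on $[0,t]$ that changes by a bounded factor per unit time. For integer $n$, let $R_n$ be the block size for $y(\min(n,t))$. For $n\le\tau\le n+1$ put
\[
O_\tau=(n+1-\tau)\,O^{R_n}(t-\tau)+(\tau-n)\,O^{R_{n+1}}(t-\tau).
\]
Then $O_t=a$. The operator $(\partial_\tau+\mathcal L)O_\tau$ has the size (35) with $u=t-\tau$ and $y=y(\tau)$, because both approximations are close to $O(u)$.

Let $F_p(\tau)=\la(O_\tau^\dg)^pO_\tau^p\ra_\tau$. The generator obeys the product rule
\[
\mathcal L(XY)=(\mathcal LX)Y+X\mathcal LY+2\gamma(n_T+1)[a^\dg,X][Y,a]+2\gamma n_T[a,X][Y,a^\dg].
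\]
Here $[O_\tau,a]=0$ and $[O_\tau,a^\dg]=r(t-\tau)$. The Schwarz inequality and eq.~(30) give
\[
\Big|\dot F_p-2\gamma n_Tp^2|r(t-\tau)|^2F_{p-1}\Big|\le CE(t-\tau)^{2p}\Big(\frac yN\Big)^\theta\Big(M_p+\frac{M_{p+1}}y\Big). \tag{36}
\]

This hierarchy is not closed, since it contains $M_{p+1}$. It will be closed by discarding the histories in which $q$ grows too early. The claim is that, for every $p$ and $t$,
\[
M_p(t)\le C_pE(t)^{2p}. \tag{37}
\]

Proceed by induction on $p$, the case $p=0$ being trivial. Fix a time $t_*$ and a small number $\delta$, to be chosen independently of $N$ and $t_*$. If $E(t_*)^2\ge\delta N$, the claim at $t_*$ follows from $q\le N$ and eq.~(31). Otherwise set
\[
y(\tau)=\delta Ne^{-\lambda(t_*-\tau)},\qquad 0\le\tau\le t_*,
\]
which is at least one by eq.~(32). In the equations for $\rho_\tau(q)$, discard every jump that takes $q$ above $y(\tau)$. This defines a positive family $\tilde\rho_\tau(q)\le\rho_\tau(q)$, whose averages are marked by a tilde.

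Discarding can only decrease the average of a positive operator. Hence the upper bound on $\dot F_p$ in eq.~(36) holds for the surviving histories. On them $q\le y$, so eq.~(31) gives $\tilde M_{p+1}\le Cy\tilde M_p$.

Let $U(\tau)$ be the mean of $(1+q_+)^p$ over all histories, with each discarded history frozen just after its crossing jump. Then $U(0)=1$, $U\ge1$, and $\tilde M_p\le CU$ by eq.~(31). The number $q$ rises at the rate $2\gamma(n_T+1)k$, so H\"older's inequality gives
\[
\dot U\le C\,\widetilde{\la k^p\ra}^{1/p}\,U^{1-1/p}. \tag{38}
\]

Put $\Omega=\sup_{\tau\le t_*}U(\tau)/E(\tau)^{2p}$, which is finite. Integrate eq.~(36) up to any $t\le t_*$. The initial value is at most $CE(t)^{2p}$ by eq.~(30). By the induction hypothesis, the term with $F_{p-1}$ contributes at most
\[
C\int_0^tE(t-\tau)^{2p}E(\tau)^{2p-2}d\tau\le CE(t)^{2p}.
\]
The right-hand side of eq.~(36) contributes at most
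\[
C\Omega\,\delta^\theta\int_0^tE(t-\tau)^{2p}E(\tau)^{2p}e^{-\theta\lambda(t-\tau)}d\tau\le C\Omega\,\delta^\theta E(t)^{2p}.
\]
Both estimates use eq.~(32). Since $k^p\le C(a^\dg)^pa^p+C$, one finds $\widetilde{\la k^p\ra}_t\le C(1+\delta^\theta\Omega)E(t)^{2p}$. Substitution into eq.~(38) gives $\Omega\le C(1+\delta^\theta\Omega)$, with $C$ independent of $\delta$. For a small enough $\delta$, therefore, $\Omega\le C$.

The probability that a history is discarded between the times $n$ and $n+1$ is at most
\[
\frac{U(\min(n+1,t_*))}{y(n)^p}\le C\left(\frac{E(t_*)^2}{\delta N}\right)^pe^{-p\lambda(t_*-n)} .
\]
The sum over $n\le t_*$ is at most $CE(t_*)^{2p}/N^p$. In the true evolution these histories still obey $q\le N$. Thus $\la(1+q_+)^p\ra_{t_*}\le CE(t_*)^{2p}$, and eq.~(31) proves eq.~(37).

By eqs.~(18) and (30), $\la B^\dg B\ra_t\le CM_1(t)$. Hence eq.~(37) proves the bound (14) and the second inequality (13).

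\section{Transient Superradiance}

Now let $D$ have a zero in the right half-plane. If $E(t)^2>N$, the first inequality (13) follows from eqs.~(12) and (37). Otherwise choose $y(\tau)=E(\tau)^2$, and abbreviate $\varepsilon=(E(t)^2/N)^\theta$. By eqs.~(37) and (32), the integral over $[0,t]$ of the right-hand side of eq.~(36) is at most $C\varepsilon E(t)^{2p}$.

At $\tau=0$ the block size is $R=\lceil N^c\rceil$, and $O_0=r(t)a+X$. The operator $X=\sum_bX_b$ is a sum of independent identical block operators of charge $-1$. They satisfy $\|X_b\|_2^2\le CE(t)^2R^3/N$ and have operator norms of at most $CE(t)R^3/\sqrt N$.

In the expansion of $\la(X^\dg)^nX^n\ra_S$, each block must occur equally often in $X^\dg$ and in $X$. The terms with $n$ distinct blocks give $n!\la X^\dg X\ra_S^n[1+O(R^3/N)]$. Every further occurrence of a pair $X_b^\dg,X_b$ costs a factor $CE(t)^2R^6/N$. Since the resonator is thermal and independent of the spins,
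\[
F_p(0)=p!\,\big(n_T|r(t)|^2+\la X^\dg X\ra_S\big)^p+O\big(\varepsilon E(t)^{2p}\big).
\]
By eqs.~(8), (26), and the double integral following eq.~(11),
\[
\la X^\dg X\ra_S=n_S\Big[|r(t)|^2+2\gamma\int_0^t|r|^2dv-1\Big]+O\big(\varepsilon E(t)^2\big). \tag{39}
\]
Define
\[
K_t(\tau)=K(t)-2\gamma n_T\int_\tau^t|r(t-\tau')|^2d\tau' .
\]
The functions $p!\,K_t(\tau)^p$ solve eq.~(36) with zero right-hand side. At $\tau=0$ they agree with $F_p(0)$ up to $O(\varepsilon E(t)^{2p})$. As $\int_0^t|r|^2dv\le CE(t)^2$, induction on $p$ gives
\[
|F_p(\tau)-p!\,K_t(\tau)^p|\le C\varepsilon E(t)^{2p}\qquad(0\le\tau\le t).
\]
At $\tau=t$ this is the first inequality (13). The theorem is proved.

\medskip
Define the {\it delay time} $t_\delta$ as the first time at which $\la k\ra_t=\delta N$. For small $\delta$, the theorem shows that this time exists and that $K(t_\delta)=\delta N[1+O(\delta^\theta)]$. By eq.~(12), at fixed $\delta$,
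\[
t_\delta=\frac{\ln N-2\nu\ln\ln N}{2\lambda}+O(1). \tag{40}
\]
Suppose that the line ${\rm Re}\,z=\lambda$ contains only one zero $z_0$, and that it is simple. Then $r(t)\sim e^{z_0t}/D'(z_0)$ and $K(t)\sim K_0e^{2\lambda t}$, so that
\[
t_\delta=\frac1{2\lambda}\ln\frac{\delta N}{K_0}+O(\delta^\theta)+o(1),\qquad K_0=\frac{(n_T+n_S)(1+\gamma/\lambda)}{|D'(z_0)|^2}, \tag{41}
\]
where $o(1)$ refers to $N\to\infty$.

The theorem also fixes the scatter between shots. The numbers $p!$ are the moments of the exponential distribution and determine it uniquely. At the time $t=(2\lambda)^{-1}\ln(\delta N/K_0)+\tau$, the probability that the signal exceeds the chosen level therefore obeys the Gumbel law
\[
{\rm Prob}\{k\ge\delta N\}\to\exp\big(-e^{-2\lambda\tau}\big) \tag{42}
\]
as $N\to\infty$ and then $\delta\to0$.

The assumption on $z_0$ can be verified without knowing $G$. Let $\Delta=0$, and define $\lambda_0>0$ and $\Gamma_d$ by
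\[
\lambda_0(\lambda_0+\gamma)=\kappa^2s,\qquad \Gamma_d^2=\tfrac9{16}(1-s^2)\sum_jJ(j)^2 .
\]
The second expression is the familiar second moment of the line$^{21}$. In a block,
\[
\Big[H^R,\sum_{i\in b}I_i^-\Big]=-\tfrac32\sum_{ij}J_{ij}^R\big(I_j^z-\tfrac s2\big)I_i^- ,
\]
so the spectral measure of $G^R$ has zero mean and a second moment of at most $\Gamma_d^2$. Expanding its resolvent to second order and letting $R\to\infty$ gives $|z\hat G(z)-1|\le\Gamma_d^2/(|z|\,{\rm Re}\,z)$. For ${\rm Re}\,z\ge\lambda_0/2$ this means
\[
\big|zD(z)-(z-\lambda_0)(z+\lambda_0+\gamma)\big|\le4\Gamma_d^2(\lambda_0+\gamma)/\lambda_0 .
\]
By Rouch\'e's theorem, if $\lambda_0^2>8\Gamma_d^2$, this half-plane contains exactly one zero. It is simple, and
\[
|z_0-\lambda_0|\le4\Gamma_d^2/\lambda_0 . \tag{43}
\]
Thus eqs.~(41) and (42) hold whenever the coupling to the circuit is strong enough.

For comparison, replacing $G(v)$ by $e^{-\Gamma_2v}$ at $\Delta=0$ turns $D=0$ into $(z+\gamma)(z+\Gamma_2)=g\gamma\Gamma_2s$. This gives the instability condition $gs>1$ and, for large $\gamma$, the rate $\Gamma_2(gs-1)$ of the earlier theory$^{4}$. Its growth rate is therefore recovered as an approximation to eq.~(10). Its $N$-independent delay time is not.

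\section{Nyquist Noise}

What starts the burst can be read from eq.~(11). The amplified signal is proportional to $n_T+n_S$. The first term comes from the thermal fluctuations of the circuit. The second, by eq.~(39), comes from the transverse fluctuations of the spins. Their ratio is
\[
\frac{n_T}{n_S}=\frac{2s}{1+s}\,\frac1{e^{\omega/k_BT}-1}. \tag{44}
\]
It contains neither $N$ nor $J_0$. The dipolar interactions change the gain, through $G$, but they add no source of their own.

For $T=0.1$~K, $\omega=2.675\times10^8$~s$^{-1}$, and $s=0.52$, which are values quoted for proton experiments$^{4}$, one has $n_T\approx48$ and $n_S\approx1.5$. In the present model the Nyquist noise then supplies about $97\%$ of the signal.

The earlier argument against the Nyquist noise$^{4-6}$ was that its contribution to the spin motion is of order $1/N$. That estimate is correct. The theorem shows that the spin contribution is of the same order, with all secular dipolar effects included. Stochastic decoupling obtains a larger contribution because it treats the local fields as one random field shared by the whole sample. A seed of order $1/N$ suffices, since it is amplified in a time of order $\ln N$.

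Nonsecular interactions, which were held to be indispensable$^{5}$, are absent from eq.~(2), and yet macroscopic coherence develops. They are therefore not necessary. The theorem does not decide whether they provide an additional seed at a finite static field.

\section{Radiation Intensity}

By axial symmetry $\la S^-\ra_t=0$, so the coherence of the sample is measured by
\[
w(t)=\frac4{N^2}\la S^+S^-\ra_t=\frac4N\la B^\dg B\ra_t .
\]
The magnetodipole intensity is proportional to $N^2w$. Above the threshold, eq.~(13) gives $w(t)\le CK(t)/N$. In particular, $w=O(1/N)$ at any fixed time.

At the delay time, $\la k\ra_t$ reaches $\delta N$ for the first time, so its derivative is nonnegative. The equation of motion gives
\[
0\le\frac d{dt}\la k\ra\le-2\gamma\big(\la k\ra-n_T\big)+2\kappa\la k\ra^{1/2}\la B^\dg B\ra^{1/2}.
\]
Consequently,
\[
\frac{4\gamma^2}{\kappa^2}\,\delta\Big(1-\frac{n_T}{\delta N}\Big)^2\le w(t_\delta)\le C\delta . \tag{45}
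\]
The intensity at $t_\delta$ is thus of order $N^2$, although the initial state had no coherence.

If $D$ has no zero in the right half-plane, eq.~(14) shows that $w\to0$ on every time interval of order $\ln N$. The existence of such a zero is therefore necessary and sufficient for macroscopic coherence to arise on this time scale.

\section{Applications}

The formulas suggest three measurements. Each refers to the case of one simple leading zero, with $N$ large and $\delta$ small.

\medskip
(1) {\it Test of the triggering mechanism}

Change the noise temperature of the circuit from $T$ to $T'$, keeping the other parameters fixed. By eq.~(41), the delay is shortened by
\[
\frac1{2\lambda}\ln\frac{n_{T'}+n_S}{n_T+n_S}.
\]
A seed of purely dipolar origin would give no such shift.

\medskip
(2) {\it Prediction of the delay from a small-signal experiment}

The spin interactions enter $\lambda$ and $K_0$ only through $G$. A free induction decay recorded at the same polarization, together with the circuit parameters, therefore determines the threshold and the delay with no further fitting.

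\medskip
(3) {\it Timing of spin masers}

By eq.~(42), the time needed to reach a given signal level is uncertain by an amount of order $1/\lambda$. This uncertainty does not decrease with the size of the sample or on cooling the circuit. It can be reduced by increasing the gain.

\section*{References}
\begin{enumerate}
\item R.H. Dicke, Phys. Rev. {\bf 93}, 99 (1954).
\item N. Bloembergen and R.V. Pound, Phys. Rev. {\bf 95}, 8 (1954).
\item J.F. Kiselev, A.F. Prudkoglyad, A.S. Shumovsky, and V.I. Yukalov, Mod. Phys. Lett. B {\bf 1}, 409 (1988).
\item V.I. Yukalov, Nuclear spin superradiance, in {\it Encyclopedia of Nuclear Magnetic Resonance} (Wiley, Chichester, 2002), Vol. 9, p. 697; arXiv:cond-mat/0212139.
\item V.I. Yukalov, Phys. Rev. Lett. {\bf 75}, 3000 (1995); arXiv:cond-mat/9711237.
\item V.I. Yukalov and E.P. Yukalova, Phys. Part. Nucl. {\bf 35}, 348 (2004).
\item S. Saha, Y. Ibrahim, and R. Bhattacharyya, arXiv:2406.09100.
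\item K. Shimoda, H. Takahasi, and C.H. Townes, J. Phys. Soc. Japan {\bf 12}, 686 (1957).
\item D. Polder, M.F.H. Schuurmans, and Q.H.F. Vrehen, Phys. Rev. A {\bf 19}, 1192 (1979); F. Haake, H. King, G. Schr\"oder, J. Haus, and R. Glauber, Phys. Rev. A {\bf 20}, 2047 (1979).
\item M.P. Augustine, S.D. Bush, and E.L. Hahn, Chem. Phys. Lett. {\bf 322}, 111 (2000).
\item D.O. Krimer, S. Putz, J. Majer, and S. Rotter, Phys. Rev. A {\bf 90}, 043852 (2014).
\item N.S. Bassler, J. Lyne, and J. Cuerda, arXiv:2607.28034.
\item K. Hepp and E.H. Lieb, Helv. Phys. Acta {\bf 46}, 573 (1973).
\item F. Carollo and I. Lesanovsky, arXiv:2009.13932 and arXiv:2403.17163.
\item X.-L. Qi and A. Streicher, J. High Energy Phys. {\bf 08}, 012 (2019); C. Yin and A. Lucas, Phys. Rev. A {\bf 102}, 022402 (2020).
\item C. Jarzynski and D.K. W\'ojcik, Phys. Rev. Lett. {\bf 92}, 230602 (2004).
\item H.-T. Yau, Lett. Math. Phys. {\bf 22}, 63 (1991).
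\item Y. Guo and W.A. Strauss, Commun. Pure Appl. Math. {\bf 48}, 861 (1995).
\item H. Araki, Lett. Math. Phys. {\bf 19}, 167 (1990).
\item R. Vershynin, {\it High-Dimensional Probability} (Cambridge University Press, 2018), Chapters 2 and 6.
\item A. Abragam and M. Goldman, {\it Nuclear Magnetism: Order and Disorder} (Clarendon, Oxford, 1982).
\end{enumerate}

\end{document}
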